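\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Kimura's formula and the canonical equation\\ for the adaptive contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single mutant is placed in a supercritical contact process on the torus $(\Z/N\Z)^d$. The mutation changes birth and death rates, of its carriers and possibly of their neighbors, by amounts of order $\eps$. We prove that the mutant fixes with probability
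\[
v\cdot\Big(\frac{\theta}{1-\e^{-\theta\rho N^d}}+o(\eps)\Big),
\]
where $\rho$ is the equilibrium density, $v$ is the reproductive value of the mutant in its initial surroundings, and $\theta$ is linear in the effect of the mutation. This holds in every dimension and in the whole supercritical phase, uniformly over all $N$ larger than an arbitrarily small power of $1/\eps$. On $\Z^d$ we obtain Haldane's formula. As a consequence, the adaptive contact process, with birth and death rates evolving along a trade-off curve, converges to the canonical equation of adaptive dynamics when the torus grows while mutations become rare and small.
\end{abstract}

\noindent\textit{MSC:} 60K35, 60F99, 92D15. \textit{Keywords:} adaptive contact process, fixation probability, reproductive value, weak selection, canonical equation.

\section{Introduction}

Adaptive dynamics describes evolution by two successive approximations. When mutations are rare, the population jumps from one trait to the next along a \emph{trait substitution sequence} \cite{C06}. When they are also small, the trait follows an ordinary differential equation, the \emph{canonical equation} of Dieckmann and Law \cite{DL96}. The second approximation is the one used to make predictions, because it reduces selection to a single gradient. It rests on the fact that a mutant with a small advantage fixes with a probability proportional to that advantage. For well-mixed populations this is Haldane's formula \cite{H27}, and its version for finite populations is Kimura's formula \cite{K62}.

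Gonz\'alez Casanova, T\'obi\'as and Valesin \cite{GTV} established the first approximation for an interacting particle system. They let the birth rate of a contact process on a large torus mutate, and obtained a trait substitution sequence in the limit. Its jump rates involve survival probabilities of the two-type contact process on $\Z^d$. These are positive by a theorem of Mountford, Barrios Pantoja and Valesin \cite{MPV}, but that theorem does not give their size when the two types are close. It also requires equal death rates, which excludes the basic example of adaptive dynamics in epidemiology, the trade-off between transmission and virulence.

In this paper we carry out the second approximation. The difficulty is that on a lattice a rare mutant competes with its own relatives from the start, and does so in a population whose vacant sites keep changing. There is no branching process approximation, and the equilibrium of the resident has no explicit form. We show that Kimura's and Haldane's formulas nevertheless hold, in all dimensions and for all supercritical residents (Theorems~\ref{thm_kimura} and~\ref{thm_haldane}). The mutation may affect the birth rate, the death rate, and the rates of nearby individuals. We then derive the canonical equation directly from the particle system, in a single limit (Theorem~\ref{thm_canonical}).

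\subsection{Model and results}

We work on $\Z^d$ or on $\Z^d_N:=(\Z/N\Z)^d$, with $d\ge1$. Configurations on the torus are identified with periodic configurations on $\Z^d$. We write $o$ for the origin, $|u|$ for the supremum norm, and $Q(u,r):=\{w:|w-u|\le r\}$.\smallskip

\noindent\textit{The resident.} In the contact process with parameters $p=(\lambda,\gamma)$, each individual dies at rate $\gamma$ and gives birth onto each empty nearest neighbor at rate $\lambda$. We take $p$ in the supercritical region $\mathcal P:=\{\gamma>0,\ \lambda/\gamma>\lambda_c(\Z^d)\}$. Let $\mu_p$ be the upper stationary distribution on $\Z^d$ and $\rho=\rho(p)>0$ its density.

Call $\zeta\subseteq\Z^d$ \emph{$\eps$-regular} if it meets $Q(u,\log^2(|u|+1/\eps))$ for every $u\in\Z^d$. Under $\mu_p$, this fails with probability $O(\eps^k)$ for every $k$, by \eqref{eq_holes} below. For an $\eps$-regular set $\zeta\ni o$, the \emph{reproductive value} of the individual at the origin is
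\begin{equation}\label{eq_v}
v_p(\zeta):=\lim_{t\to\infty}\frac1t\int_0^t\E[\text{number of its descendants alive at time }s]\dd s ,
\end{equation}
computed for the process on $\Z^d$ started from $\zeta$. An individual counts as its own descendant. We show in Section~\ref{ss_values} that the limit exists and belongs to $[\rho,\infty)$.\smallskip

\noindent\textit{The mutant.} In a two-type configuration $\xi$, the states $0,1,2$ stand for empty, resident and mutant. We write $\zeta$ for the set of occupied sites of $\xi$, and $\chi(z):=\one\{\xi(z)=2\}$. A \emph{transition at $u$} is a pair $e=(y,u)$ with $y\in\zeta$, of one of two kinds:
\begin{itemize}
\item \emph{death:} $u=y$, and this site becomes empty;
\item \emph{birth:} $u$ is an empty neighbor of $y$, and receives the type of $y$.
\end{itemize}
Let $r_0(e)$ be $\gamma$ for a death and $\lambda$ for a birth. In the \emph{two-type process with parameters $(p,h)$}, the transition $e$ occurs at rate
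\[
r_h(e):=r_0(e)+\sum_z h(\zeta,e,z)\,\chi(z).
\]
Thus $h(\zeta,e,z)$ is the effect of a mutant at $z$ on the rate of $e$. We fix a range $r_*\ge2$ and take $h$ in the finite-dimensional space $\mathcal H$ of functions with the following properties. They are invariant under translations and under the reflection $w\mapsto-w$. For a transition at $u$, they depend on $\zeta$ only through $\zeta\cap Q(u,r_*)$, and vanish unless $z\in Q(u,r_*)$. We give $\mathcal H$ the supremum norm. The main examples are
\[
h^{\rm b}:=\one\{e\text{ is a birth},\ z=y\},\qquad h^{\rm d}:=\one\{e\text{ is a death},\ z=y\}.
\]
The choice $h=(\lambda'-\lambda)h^{\rm b}+(\gamma'-\gamma)h^{\rm d}$ gives Neuhauser's process \cite{N92}, with mutant rates $(\lambda',\gamma')$. Adding a multiple of $\one\{e\text{ is a birth},\ z\sim y\}$ gives a mutant that helps or harms its neighbors. The process with $h=0$ is called \emph{neutral}.

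On the torus, \emph{fixation} is the event that type~1 disappears before type~2. On $\Z^d$, \emph{survival} is the event that type~2 is present at all times. \emph{Takeover} is the event that type~2 survives and every finite set is eventually free of type~1. Define
\[
K_M(\theta):=\frac{\theta}{1-\e^{-\theta M}},\qquad K_M(0):=\frac1M .
\]

\begin{theorem}[Kimura's formula]\label{thm_kimura}
There are linear forms $\theta_p:\mathcal H\to\R$, continuous in $p\in\mathcal P$ and satisfying $\theta_p(h^{\rm b})>0>\theta_p(h^{\rm d})$, with the following property. Fix a compact set $\mathcal K\subset\mathcal P$ and numbers $a,k\ge1$, $\eta>0$. There is $C$ such that, for all small enough $\eps$, the following holds whenever $p\in\mathcal K$, $\|h\|\le\eps$, $N\ge\eps^{-1/a}$, and $\zeta\subseteq\Z^d_N$ is $\eps$-regular and contains $o$. Start the two-type process with type~2 at $o$ and type~1 on $\zeta\setminus\{o\}$. Then:
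\begin{itemize}
\item[(a)] $\big|\P(\text{fixation})-v_p(\zeta)\,K_{\rho N^d}(\theta_p(h))\big|\le\eta\,\eps\,v_p(\zeta)$;
\item[(b)] if $|\theta_p(h)|\ge\eta\eps$, then with probability at least $1-\eps^k$ one of the types has disappeared by time $\eps^{-2}N(\log N)^C$.
\end{itemize}
\end{theorem}

\begin{theorem}[Haldane's formula]\label{thm_haldane}
Fix a compact set $\mathcal K\subset\mathcal P$ and $\eta>0$. For $\eps$ small enough, let $p\in\mathcal K$ and $\|h\|\le\eps$, and let $\zeta\subseteq\Z^d$ be $\eps$-regular and contain $o$. Start the process on $\Z^d$ as above. Then the probabilities of survival and of takeover both differ from $v_p(\zeta)\,\theta_p(h)^+$ by at most $\eta\,\eps\,v_p(\zeta)$.
\end{theorem}

In particular, let $\gamma=1$ and fix a set $A\not\ni o$ that is $\eps$-regular for some $\eps$. The survival probability that governs the limit in \cite{GTV} satisfies, in the notation of that paper,
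\[
S(\lambda,\lambda+\eps;A)\sim \eps\,\theta_p(h^{\rm b})\,v_p(A\cup\{o\})\qquad\text{as }\eps\downarrow0 .
\]

\noindent\textit{The adaptive process.} Let $\lambda,\gamma,b:\R\to(0,\infty)$ be bounded, with $\lambda,\gamma$ continuously differentiable, $b$ continuous, and $p(x):=(\lambda(x),\gamma(x))\in\mathcal P$. Let $U$ be a random variable that takes both signs, with $|U|$ bounded away from $0$ and $\infty$. On $\Z^d_N$, an individual with trait $x$ dies at rate $\gamma(x)$ and gives birth onto each empty neighbor at rate $\lambda(x)$. With probability $\delta_Nb(x)$ the child is a mutant and has trait $x+\sigma_NU$, with a new copy of $U$ each time. Otherwise it has trait $x$. The model of \cite{GTV} is the case of a constant death rate. We assume that, for some $a\ge1$ and $\alpha>0$,
\begin{equation}\label{eq_assumption}
\sigma_N\to0,\qquad \delta_N\ge N^{-a},\qquad \delta_N\,N^{d+1+\alpha}\,\sigma_N^{-4}\to0 .
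\end{equation}

Let $q(\zeta):=\lambda\one\{o\notin\zeta\}\#\{y\in\zeta:y\sim o\}$ be the rate of births at the origin. By stationarity, $\int q\dd\mu_p=\gamma\rho$. With $p=p(x)$, define the \emph{mean reproductive value of a newborn} and the \emph{selection gradient} by
\[
\hat v(x):=\frac1{\gamma\rho}\int q(\zeta)\,v_p(\zeta\cup\{o\})\,\mu_p(\mathrm d\zeta),\qquad
\Theta(x):=\lambda'(x)\,\theta_p(h^{\rm b})+\gamma'(x)\,\theta_p(h^{\rm d}).
\]
Both are finite and continuous. The canonical equation is
\begin{equation}\label{eq_canonical}
\dot x=b(x)\,\gamma(x)\,\rho(p(x))\,\hat v(x)\;\E\big[U\,(\Theta(x)U)^+\big].
\end{equation}
For symmetric $U$ the expectation equals $\frac12\E[U^2]\,\Theta(x)$. Solutions are unique as long as $\Theta$ does not vanish.

\begin{theorem}[Canonical equation]\label{thm_canonical}
Assume \eqref{eq_assumption}, and that either $U$ is symmetric or $\sigma_NN^d\to\infty$. Let $(x(t))_{0\le t\le\bar t}$ solve \eqref{eq_canonical}, with $\Theta(x(t))\ne0$ throughout. Start the adaptive process with trait $x(0)$ at every site. Then, for every $\eta>0$, the following has probability tending to one. For all $t\le\bar t$, the population is non-empty at time $t/(\delta_NN^d\sigma_N^2)$, and all its traits are within $\eta$ of $x(t)$.
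\end{theorem}

\begin{remark}[Strength of selection]
Theorem~\ref{thm_kimura} covers the three regimes $\eps N^d\to0$, $\eps N^d\asymp1$ and $\eps N^d\to\infty$. In the first, the error is $o(\eps)$ although the probability is of order $N^{-d}\gg\eps$. This is why Theorem~\ref{thm_canonical} remains true for symmetric steps with $\sigma_N\ll N^{-d}$, when about half of all substitutions are deleterious.
\end{remark}

Here is the idea of the proof. In the neutral process, the total reproductive value of the mutants is nearly a martingale. Selection gives it a drift. Both the drift and the quadratic variation are sums over nearby pairs of individuals of different types. The number of such pairs behaves differently in dimensions one, two and three or more, and we never compute it. We prove instead that any two sums of this kind become proportional after a short time average, with a ratio that does not depend on the configuration (Proposition~\ref{prop_ratio}). The number $\theta_p(h)$ is twice the ratio of drift to quadratic variation. An exponential of the total reproductive value is then nearly a martingale, and optional stopping gives Kimura's formula.

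\subsection{Discussion}

The canonical equation has been derived from well-mixed individual-based models, by successive limits in \cite{CM11} and by a simultaneous limit in \cite{BBC} and \cite{CH}. For populations of bounded size it is replaced by a diffusion \cite{CL07}; see \cite{LLMT} for many such populations coupled in a mean-field way. For lattice populations with empty sites, selection gradients have been studied at length by pair approximation and moment equations \cite{vBR,FLG,LG09,L16}. We know of no earlier proof of Kimura's formula, Haldane's formula or the canonical equation for the contact process.

The closest rigorous theory of weak selection in space is that of voter model perturbations \cite{CDP}; see \cite{CD16,Ch18} for large finite graphs, and \cite{MA21} for first-order expansions on a fixed graph. There every site is occupied, and neutral ancestral lines are Markov chains. The observation that fixation probabilities ignore geography when drift and variance are proportional is due to Maruyama \cite{M70}. In his setting the proportionality is an identity. Here it fails pointwise and has to be obtained as a limit theorem.

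We use several known tools. The renewal structure of an ancestral line of the contact process is due to Neuhauser \cite{N92}, following Kuczek \cite{Ku89}. Valesin \cite{V10} introduced joint renewals of two lines and compared the resulting chain with a random walk; see also \cite{BCDG}. We prove the variant that we need. Weighting by reproductive value goes back to Fisher, and the corrector in Section~\ref{s_fixation} is an instance of the perturbed test function method \cite{Kus}.

The form $\theta_p$ is expressed through the neutral process alone, in \eqref{eq_Phi} and \eqref{eq_theta}. It has the structure of Hamilton's rule (Remark~\ref{rem_hamilton}), but we have no closed expression for it. We do not treat traits where $\Theta$ vanishes, and we do not claim that the exponents in \eqref{eq_assumption} are optimal.

\subsection{Organization of paper}

In Section~\ref{s_canonical} we deduce Theorem~\ref{thm_canonical} from Theorem~\ref{thm_kimura} and auxiliary results proved later. Section~\ref{s_prelim} collects facts about the contact process and its ancestral lines. Section~\ref{s_neutral} constructs the reproductive values, proves the ratio limit theorem and defines $\theta_p$. Section~\ref{s_appearance} deals with the appearance of a mutant. Theorems~\ref{thm_kimura} and~\ref{thm_haldane} are proved in Section~\ref{s_fixation}. Three lemmas are proved in the Appendix.

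\subsection{Notation}

We write $Q(r):=Q(o,r)$ and $(\tau_u\xi)(w):=\xi(u+w)$. A set is \emph{$n$-dense in} a region if it meets every box of radius $n$ contained in that region. It is \emph{$n$-dense} if this holds for the region $\Z^d$. For two-type configurations these terms refer to the occupied set. An $n$-dense set remains $3n$-dense after one point is removed.

The parameter $p$ always ranges over a compact subset of $\mathcal P$, and all estimates are uniform over this set. The constants $c,C>0$ may change from line to line. The integer $n$ is large, so constant factors may be absorbed in $n^C$, and powers of $n$ in $O(\e^{-cn})$. We will use that $K_M$ is increasing and $1$-Lipschitz, and that
\begin{equation}\label{eq_K}
\theta^+\le K_M(\theta)\le\theta^++1/M,\qquad K_M(\theta)-K_M(-\theta)=\theta .
\end{equation}

\section{Convergence to the canonical equation}\label{s_canonical}

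Fix a compact interval $\mathcal J$ on which $\Theta\ne0$ and whose interior contains $x([0,\bar t])$. Let $\eps:=C\sigma_N$, with $C$ so large that a mutation from a trait in $\mathcal J$ changes each rate by at most $\eps$. By \eqref{eq_assumption} we have $\sigma_N^4\ge N^{-a}$ for large $N$, so $N\ge\eps^{-1/a}$. Let $\mathscr G_N$ be the class of $\lceil\log^2N\rceil$-dense subsets of $\Z^d_N$, and put
\[
t_*:=N^{2a},\qquad \mathsf t_N:=N^{1+\alpha/2}\sigma_N^{-2},\qquad \beta_N(x):=\delta_NN^d\,b(x)\gamma(x)\rho(p(x)).
\]
As in \cite{GTV}, we cut the evolution into rounds.

\subsection{One round}

A round starts from a population with a single trait $x\in\mathcal J$, occupying a set in $\mathscr G_N$. The estimates of this subsection are uniform over such initial states. The first stage lasts until the time $T$ of the first mutation. Let $\mathscr A$ be the occupied set at time $T$, shifted so that the mutant is at the origin. Let $\mathcal E$ be the event that $T\le t_*$ and $\mathscr A$ is $\eps$-regular. The following is proved in Section~\ref{s_appearance}.

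\begin{proposition}\label{prop_appearance}
We have $\P(\mathcal E)=1-O(\sigma_N^4)$ and $\E[v_{p(x)}(\mathscr A);\mathcal E]\to\hat v(x)$. Moreover, $\beta_N(x)(T\wedge t_*)$ converges in law to a standard exponential variable, and its mean tends to one.
\end{proposition}

The second stage has length $\mathsf t_N$. The round is \emph{successful} if $\mathcal E$ occurs, there is no mutation in the second stage, and at its end a single trait is present and occupies a set in $\mathscr G_N$. Let $\Delta$ be the change of trait in a successful round, and $\Delta:=0$ otherwise.

\begin{lemma}\label{lem_round}
A round is successful with probability $1-o(\sigma_N^2)$, and
\[
\E[\Delta]=\sigma_N^2\big(\hat v(x)\,\E[U(\Theta(x)U)^+]+o(1)\big),\qquad \E[\Delta^2]=o(\sigma_N^2).
\]
\end{lemma}

\begin{proof}
A mutation occurs in the second stage with probability at most $C\delta_NN^d\mathsf t_N=o(\sigma_N^2)$. Until then, the population can be coupled with a two-type process with parameters $(p(x),h)$, where $\|h\|\le\eps$ and
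\[
\theta_{p(x)}(h)=\sigma_N(\Theta(x)U+o(1)).
\]
This is at least $c\eps$ in absolute value. By Theorem~\ref{thm_kimura}(b), on $\mathcal E$ one type disappears within time $\mathsf t_N$ with probability $1-O(\sigma_N^4)$. An $\eps$-regular subset of the torus is $C\log^2N$-dense. So, by Lemma~\ref{lem_density}(b) and the comment following it, the final occupied set belongs to $\mathscr G_N$ with probability $1-O(\sigma_N^4)$. This proves the first claim.

The step $U$ is independent of $(T,\mathscr A)$. Theorem~\ref{thm_kimura}(a) therefore gives, with $M=\rho N^d$,
\[
\E[\Delta]=\sigma_N\,\E[v_{p(x)}(\mathscr A);\mathcal E]\,\big(\E[U K_M(\sigma_N\Theta(x)U)]+o(\sigma_N)\big)+o(\sigma_N^3).
\]
We have $\E[UK_M(\sigma_N\Theta U)]=\sigma_N\E[U(\Theta U)^+]+o(\sigma_N)$. This follows from the first part of \eqref{eq_K} if $\sigma_NN^d\to\infty$, and from the second part if $U$ is symmetric. Finally, the probability of fixation tends to zero, so $\E[\Delta^2]=o(\sigma_N^2)$.
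\end{proof}

\subsection{Multiple rounds}

\begin{proof}[Proof of Theorem~\ref{thm_canonical}]
Run consecutive rounds, stopping if one is unsuccessful or if the trait leaves $\mathcal J$. Let $X_j$ be the trait after $j$ rounds, and $T_j$ the time at which round $j$ ends. Put $\mathsf F(x):=\hat v(x)\E[U(\Theta(x)U)^+]$ and $\mathsf B(x):=b(x)\gamma(x)\rho(p(x))$. Fix $\bar s<\infty$.

By Lemma~\ref{lem_round}, with probability tending to one there is no unsuccessful round among the first $\bar s\sigma_N^{-2}$. Uniformly over $j\le\bar s\sigma_N^{-2}$, up to the stopping index, we have in probability
\[
X_j=x(0)+\sigma_N^2\sum_{i<j}\mathsf F(X_i)+o(1),\qquad
\delta_NN^d\sigma_N^2\,T_j=\sigma_N^2\sum_{i<j}\frac1{\mathsf B(X_i)}+o(1).
\]
The first relation follows from Lemma~\ref{lem_round} and Doob's inequality. For the second, note that $\delta_NN^d\mathsf t_N\to0$. Truncate the variables $\beta_N(T\wedge t_*)$ at a constant level $l$ and use Doob's inequality again. By Proposition~\ref{prop_appearance}, each discarded part has conditional mean $\e^{-l}+o(1)$, and we may let $l\to\infty$.

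The function $\mathsf F$ is continuous and does not vanish on $\mathcal J$, so $z'=\mathsf F(z)$, $z(0)=x(0)$ has a unique solution there. By the Arzel\`a--Ascoli theorem, $X_{\lfloor s\sigma_N^{-2}\rfloor}\to z(s)$ uniformly in probability, on compact intervals on which $z$ stays in the interior of $\mathcal J$. The rescaled time converges to $t(s):=\int_0^s\mathsf B(z(r))^{-1}\dd r$, and $z(s)=x(t(s))$. We can choose such an interval so that $t(s)$ exceeds $\bar t$ on it. All traits present during round $j+1$ are within $C\sigma_N$ of $X_j$, and the theorem follows.
\end{proof}

\section{Preliminaries on the classical and two-type contact process}\label{s_prelim}

\subsection{Classical contact process}

We use the graphical construction \cite{L99}, with death marks of rate $\gamma$ and arrows of rate $\lambda$, at all real times. Let $\zeta_{s,t}$ be the set of sites reached at time $t$ by an infection path starting at time $s$. On $\Z^d$, the set $\bar\zeta_t:=\bigcap_{s<t}\zeta_{s,t}$ has law $\mu_p$. We need the following estimates on $\Z^d$:
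\begin{align}
&\P(o\in\zeta_{-t,0}\setminus\bar\zeta_0)\le C\e^{-ct};\label{eq_late}\\
&\P(\bar\zeta_0\cap A=\varnothing)=\P(\text{the process started from $A$ dies out})\le\e^{-c\,\#A};\label{eq_holes}\\
&\P\big((o,0)\rightsquigarrow(u,t)\big)\ge c\qquad\text{for }t\ge C(|u|+1).\label{eq_reach}
\end{align}
The first two are \cite[Theorem I.2.30]{L99} combined with self-duality. The uniformity of \eqref{eq_late} in $p$ is part of \cite[Proposition 5]{GM12}, and the other two estimates are monotone in $p$. The same proposition gives exponential tails, on survival, for the time needed to hit $u$ in excess of $C|u|$, and for the time after which the process agrees at $o$ with the fully occupied one. These imply \eqref{eq_reach}, by Harris' inequality and the strong Markov property.

All our processes, including the two-type processes, have bounded rates and finite range, and can be built from Poisson marks. Counting chains of marks gives the usual \emph{speed bound}. There is $C_0$ such that, for $t\ge1$ and $r\ge C_0t$, the following holds outside an event of probability $C\e^{-cr}$: the states of a given site during $[0,t]$, and the ancestries of its occupants, involve only the initial states and marks within distance $r$.

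The next two lemmas are proved in Section~\ref{ss_app_classical}.

\begin{lemma}\label{lem_couple}
For the contact process on $\Z^d$ started from a $3n$-dense set, and for $t\ge n^{d+1}/2$, we have $\P(\zeta_t(u)\ne\bar\zeta_t(u))\le C\e^{-cn}$ for every $u$.
\end{lemma}

\begin{lemma}\label{lem_density}
Consider the contact process on $\Z^d$, or on $\Z^d_N$ with $N\ge n^{d+3}$. Let $S:=n^{d+1}\le t'$, and assume that $\zeta_0$ is $n$-dense in $Q(u,4nt')$. Then, for $t\in[S,t']$ and $r\le n$:
\begin{itemize}
\item[(a)] $\P(\zeta_t(u)\ne\zeta_{t-S,t}(u))\le (t')^C\e^{-cn}$;
\item[(b)] $\P(\zeta_t\cap Q(u,r)=\varnothing)\le\e^{-cr}+(t')^C\e^{-cn}$;
\item[(c)] $\P(\zeta_s\cap Q(u,n^{d+2})=\varnothing\text{ for some }s\in[0,t'])\le (t')^C\e^{-cn}$.
\end{itemize}
\end{lemma}

If $\|h\|\le\eps$, the occupied set of the two-type process dominates a contact process with parameters $(\lambda-C\eps,\gamma+C\eps)$. So parts (b) and (c) also hold for the two-type process when $\eps$ is small.

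\subsection{Ancestral lines}

In this subsection and in Section~\ref{s_neutral}, $(\xi_t)$ is the neutral process on $\Z^d$, built from the graphical construction, and $(P_t)$ is its semigroup.

For $u\in\zeta_{s,t}$, let $\mathsf a_{s,t}(u)$ be the position at time $s$ of the ancestor of $(u,t)$, in the process started from full occupancy at time $s$. Then
\begin{equation}\label{eq_primary}
\xi_s(\mathsf a_{s,t}(u))\ne0\quad\Longrightarrow\quad\xi_t(u)=\xi_s(\mathsf a_{s,t}(u)).
\end{equation}
Indeed, death marks and arrows preserve the sitewise order given by $1\prec0\prec2$ (see the appendix of \cite{GTV}). If $\xi_s(\mathsf a_{s,t}(u))=2$, then $\xi_s$ lies above the configuration with a $2$ at this site and $1$ everywhere else, and the latter produces a $2$ at $(u,t)$. The case of type~1 is symmetric. By translation invariance, for every $w$,
\begin{equation}\label{eq_transport}
\sum_u\P(u\in\zeta_{s,t},\ \mathsf a_{s,t}(u)=w)=\P(o\in\zeta_{s,t})\ge\rho .
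\end{equation}

Fix sites $y,z$, possibly equal, and an integer $m\ge1$. We look for a time in the past at which both ancestral lines renew. Let $\mathcal F_s$ be generated by the marks in $[-s,0]$. Set $s_1:=m$. Given $s_j$, proceed as follows.
\begin{itemize}
\item If $\{y,z\}\not\subseteq\zeta_{-s_j,0}$, stop and set $\kappa:=\infty$. Otherwise we make an \emph{attempt} at $s_j$, with \emph{candidates} $y':=\mathsf a_{-s_j,0}(y)$ and $z':=\mathsf a_{-s_j,0}(z)$.
\item If $y',z'\in\bar\zeta_{-s_j}$, stop and set $(\kappa,Y,Z):=(s_j,y',z')$.
\item Otherwise, let $s_{j+1}$ be the least integer $s>s_j$ with $\{y',z'\}\not\subseteq\zeta_{-s,-s_j}$.
\end{itemize}
Put $\rho_2(w):=\P(o,w\in\bar\zeta_0)$. By Harris' inequality, $\rho_2(w)\ge\rho^2$.

\begin{lemma}\label{lem_renewal}
(a) Almost surely, $\kappa<\infty$ if and only if $y,z\in\bar\zeta_0$. For $l\ge1$,
\[
\P\big(\kappa<\infty,\text{ and }\kappa>m+l\text{ or }|Y-y|+|Z-z|>C(m+l)\big)\le C\e^{-cl}.
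\]
(b) Let $m\le n$, $y,z\in Q(n^{d+3}/2)$ and $t\ge n^{d+1}$, and let $\xi_0$ be $3n$-dense. Let $X$ be $\mathcal F_m$-measurable with $|X|\le1$, and let $X^{(t)}$ be the same function of the marks in $[t-m,t]$. Fix $i,j\in\{1,2\}$ and put $\Pi_t(y,z):=\{\xi_t(y)=i,\ \xi_t(z)=j\}$. Then
\[
\E[X^{(t)};\Pi_t(y,z)]=\sum_{s\le2n}\ \sum_{y',z'\in Q(n^{d+3})}\E[X;\kappa=s,Y=y',Z=z']\,\frac{\P(\Pi_{t-s}(y',z'))}{\rho_2(z'-y')}+O(\e^{-cn}).
\]
\end{lemma}

\begin{proof}
(a) The $s_j$ are stopping times for $(\mathcal F_s)$. Given $\mathcal F_{s_j}$, an attempt succeeds with probability at least $\rho^2$. By \eqref{eq_late}, for small $c$,
\[
\E[\e^{c(s_{j+1}-s_j)};\text{the attempt fails}\mid\mathcal F_{s_j}]\le1-\rho^2/2 .
\]
So the procedure terminates, and $\E[\e^{c(\kappa-m)};\kappa<\infty]\le C$. It cannot end with $\kappa=\infty$ if $y,z\in\bar\zeta_0$, and a success implies $y,z\in\bar\zeta_0$. The speed bound controls $Y$ and $Z$.

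(b) Run the procedure backwards from time $t$. Let $E_{s,y',z'}$ be the event that an attempt is made at $s$ with candidates $y',z'$. By (a) and Lemma~\ref{lem_couple}, two things hold outside an event of probability $O(\e^{-cn})$. First, $\zeta_{t-s}=\bar\zeta_{t-s}$ on $Q(n^{d+3})$ for $s=0,\dots,2n$. Second, if $\kappa<\infty$, then $\kappa\le2n$ and $Y,Z\in Q(n^{d+3})$. When both hold, \eqref{eq_primary} gives
\[
\one_{\Pi_t(y,z)}=\sum_{s\le2n}\ \sum_{y',z'\in Q(n^{d+3})}\one_{E_{s,y',z'}}\,\one_{\Pi_{t-s}(y',z')},
\]
because a term can be non-zero only at the successful attempt. The right-hand side never exceeds $2n$. The variable $X^{(t)}\one_{E_{s,y',z'}}$ depends only on the marks in $[t-s,t]$, so it is independent of $\xi_{t-s}$ and of $\bar\zeta_{t-s}$. In particular,
\[
\E[X^{(t)};E_{s,y',z'}]\,\rho_2(z'-y')=\E[X;\kappa=s,Y=y',Z=z'].
\]
Taking expectations proves (b).
\end{proof}

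\begin{remark}[Continuity in $p$]\label{rem_continuity}
Consider an event that prescribes $(\kappa,Y,Z)$ and finitely many coordinates of the sets $\zeta_{s,t}$ and $\bar\zeta_0$. By \eqref{eq_late} and the speed bound, it can be approximated, uniformly in $p$, by events that depend on the marks in a bounded region. Its probability is therefore continuous in $p$.
\end{remark}

\section{The neutral process}\label{s_neutral}

From now on we write $S:=n^{d+1}$ and $R:=n^{d+2}$.

\subsection{Reproductive values}\label{ss_values}

For the process started from $\zeta$, let $\mathsf p_t(\zeta;u,w)$ be the probability that $u$ is occupied at time $t$ by a descendant of the initial individual at $w$. It is zero if $w\notin\zeta$. Let $\bar\E$ refer to the pair $(\kappa,Y)$ for $y=z=o$ and $m=1$, conditioned on $\kappa<\infty$. By reflection, $(\kappa,Y)$ and $(\kappa,-Y)$ have the same law. Define
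\[
\mathsf k_t:=\frac1{\bar\E[\kappa]}\,\bar\E\int_{(t-\kappa)^+}^t\mathsf p_r\dd r,\qquad
\mathsf k'_t:=\frac{\bar\E[\mathsf p_t-\mathsf p_{(t-\kappa)^+}]}{\bar\E[\kappa]} .
\]
We omit $\zeta$ from the notation when it is fixed.

\begin{lemma}\label{lem_conservation}
If $\zeta$ is $3n$-dense and $n^{d+1}\le t\le(n+1)^{d+1}$, then, up to errors $O(\e^{-cn})$,
\[
\sum_w\mathsf k_t(u,w)=\rho,\qquad\sum_w\mathsf k'_t(u,w)=0,\qquad\sum_u\mathsf k'_t(u,w)=0,\qquad\sum_u(u-w)\,\mathsf k'_t(u,w)=0 .
\]
The terms with $|u-w|>R$ contribute $O(\e^{-cn})$ in absolute value.
\end{lemma}

\begin{proof}
The last claim is the speed bound. Since $\sum_w\mathsf p_r(u,w)=\P(u\in\zeta_r)$, the first two identities follow from Lemma~\ref{lem_couple} and the exponential tail of $\kappa$. Next, give type~2 to the individual at $w$ only. Lemma~\ref{lem_renewal}(b), centered at $u$ and with $y=z$, gives
\[
\mathsf p_t(u,w)=\bar\E[\mathsf p_{(t-\kappa)^+}(u+Y,w)]+O(\e^{-cn}).
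\]
Multiply by $1$ or by $u-w$, and sum over $u\in Q(w,R)$. Both sums can be extended to all $u$ at a cost $O(\e^{-cn})$. Changing variables from $u$ to $u+Y$ and using $\bar\E[Y\mid\kappa]=0$ gives the other two identities.
\end{proof}

Define the local functions
\[
v_n(\zeta,w):=\sum_u\mathsf k_S(\zeta\cap Q(u,R);u,w),\qquad f_n(\xi):=\sum_w\mathsf k_S(\zeta\cap Q(R);o,w)\,\chi(w).
\]
By the speed bound, replacing $\zeta$ by $\zeta\cap Q(u,R)$ changes $\mathsf k_S(u,\cdot)$ by $O(\e^{-cR})$ in $\ell^1$. The value $v_n(\zeta,w)$ depends only on $\zeta\cap Q(w,2R)$, and is continuous in $p$. Since the dynamics preserves $\prec$, it does not increase when a site other than $w$ is added to $\zeta$. By \eqref{eq_primary} and \eqref{eq_transport},
\begin{equation}\label{eq_vbounds}
\rho-o(1)\le v_n(\zeta,w)\le n^C\qquad\text{for }w\in\zeta .
\end{equation}
The time derivative of $\sum_u\mathsf k_t(u,w)$ is $\sum_u\mathsf k'_t(u,w)+O(\e^{-ct})$. We may fill the complement of $Q(w,3R)$ without changing $v_n$ or $v_{n+1}$. So Lemma~\ref{lem_conservation} gives
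\begin{equation}\label{eq_vcauchy}
|v_{n+1}(\zeta,w)-v_n(\zeta,w)|\le C\e^{-cn}\qquad\text{if $\zeta$ is $3n$-dense in }Q(w,3R).
\end{equation}

An $\eps$-regular set $\zeta\ni o$ is $n$-dense in $Q(3R)$ for every large $n\ge2\log^2(1/\eps)$. Hence $v_n(\zeta,o)$ converges, and by the same estimates $\sum_u\mathsf k_t(\zeta;u,o)$ has the same limit as $t\to\infty$. This limit is \eqref{eq_v}, because $\mathsf p_r\ge0$ and
\[
\int_0^t\mathsf k_r\dd r=\int_0^t\mathsf p_r\,\frac{\bar\E[\kappa\wedge(t-r)]}{\bar\E[\kappa]}\dd r .
\]
Thus $v_p(\zeta)\ge\rho$, and
\begin{equation}\label{eq_vapprox}
|v_p(\zeta)-v_n(\zeta,o)|\le C\e^{-cn}\qquad\text{for $\eps$-regular $\zeta\ni o$ and large }n\ge2\log^2(1/\eps).
\end{equation}
By \eqref{eq_holes}, \eqref{eq_vbounds} and \eqref{eq_vcauchy}, $v_n(\zeta\cup\{o\},o)$ also converges in $L^1(\mu_p)$, uniformly in $p$. So $\hat v$ is finite and continuous.

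\subsection{A ratio limit theorem}

Write $D_{y,z}(\xi):=\one\{\xi(y)=2,\ \xi(z)=1\}$. A \emph{pair functional} is a sequence $g=(g_n)_{n\ge1}$ of functions
\[
g_n(\xi)=\sum_{y,z\in Q(Cn^{d+2})}\alpha_n(\zeta;y,z)\,D_{y,z}(\xi)
\]
with the following properties.
\begin{itemize}
\item The coefficients $\alpha_n$ depend only on $\zeta\cap Q(Cn^{d+2})$, are bounded by $Cn^C$, and depend continuously on $p$. We set them to zero for other $y,z$.
\item We have $\sum_{y,z}\int|\alpha_{n+1}-\alpha_n|\dd\mu_p\le C\e^{-cn}$.
\item Each $g_n$ is invariant under the reflection $w\mapsto-w$.
\end{itemize}
Our reference functional measures the interface between the types. With $\mathsf r(\zeta):=\min\{|u|:u\in\zeta\}$, it is
\[
i_n(\xi):=\one\{\mathsf r(\zeta)\le n\}\sum_{y,z\in Q(\mathsf r(\zeta)+2)}D_{y,z}(\xi).
\]
This is a pair functional by \eqref{eq_holes}. \emph{Color} each site with the type of a nearest individual. Then
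\begin{equation}\label{eq_color}
u\sim u'\text{ have different colors},\quad \zeta\cap Q(u,n)\ne\varnothing\quad\Longrightarrow\quad i_n(\tau_u\xi)\ge1 .
\end{equation}

Call a probability measure $\nu$ on $\{0,1,2\}^{\Z^d}$ \emph{$n$-flat} if it is carried by $n$-dense configurations and $\nu\circ\tau_u^{-1}\le\exp(n^{-d-4})\,\nu$ for all $u\sim o$. Let $\omega$ be the probability density on $[R/2,3R/2]$ proportional to $\exp(-|t-R|/n^2)$. For a function $f$, put
\[
\av f:=\int\omega(t)\,\nu(P_tf)\dd t .
\]
This average is nearly invariant under shifts. For $0\le f\le n^C$, $|u|\le2n^{d+3}$ and $0\le s\le2n$,
\begin{equation}\label{eq_shift}
\int\omega(t)\,\nu\big(P_{t-s}(f\circ\tau_u)\big)\dd t=(1+O(1/n))\av f+O(\e^{-cn}).
\end{equation}
The additive error comes from the two ends of the support of $\omega$.

We first show that the interface cannot vanish quickly.

\begin{lemma}\label{lem_lower}
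If $\nu$ is $n$-flat, then $\av{i_n}\ge n^{-C}\nu(i_n)$.
\end{lemma}

\begin{proof}
Let $\xi_0$ be $n$-dense with $i_n(\xi_0)\ge1$, and let $t\in[R/2,3R/2]$. Both types are present in $Q(n+2)$. By \eqref{eq_primary}, \eqref{eq_transport} and the speed bound, for $j=1,2$ there is $u_j\in Q(n^{d+3}/3)$ with $\P(\xi_t(u_j)=j)\ge n^{-C}$.

Take $u_0$ with $|u_0|=n^{d+3}$. By Lemma~\ref{lem_couple}, $\P(\xi_t(u_0)=3-j)\ge\rho/4$ for some $j$. The states $\xi_t(u_0)$ and $\xi_t(u_j)$ are independent up to an error $O(\e^{-cn})$. So $Q(n^{d+3})$ contains both types at time $t$ with probability at least $n^{-C}$. With probability $1-O(\e^{-cn})$, no box of radius $n$ centered in it is empty. By \eqref{eq_color},
\[
\sum_{u\in Q(n^{d+3})}P_t(i_n\circ\tau_u)(\xi_0)\ge n^{-C}.
\]
Now integrate, using flatness and $i_n\le n^C$.
\end{proof}

For $w\in\Z^d$, let $\mathsf P(w,\cdot)$ be the law of $Z-Y$ given $\kappa<\infty$, for $(y,z)=(o,w)$ and $m=1$. This Markov kernel follows the displacement between two ancestral lines, and $o$ is absorbing. The following is proved in Section~\ref{ss_app_harmonic}.

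\begin{lemma}\label{lem_harmonic}
The even functions $\psi:\Z^d\to\R$ with $\psi(o)=0$, $\mathsf P\psi=\psi$ and $\psi(w)=O(|w|)$ form a space of dimension at most one.
\end{lemma}

\begin{proposition}\label{prop_ratio}
For every pair functional $g$ there is a number $\cc_p(g)$, linear in $g$ and continuous in $p$, such that
\[
\av{g_n}=(\cc_p(g)+o(1))\,\av{i_n}+O(\e^{-\sqrt n})\qquad\text{as }n\to\infty,
\]
uniformly over $p$ and over $n$-flat measures $\nu$.
\end{proposition}

\begin{proof}
Both $g_n$ and $i_n$ are reflection invariant, so we may replace $\nu$ by the average of $\nu$ and its reflection. Apply \eqref{eq_color} along a shortest lattice path from $y$ to $z$. Empty boxes of radius $n$ have probability $O(\e^{-cn})$, by Lemma~\ref{lem_couple} and \eqref{eq_holes}. With \eqref{eq_shift} we get
\begin{equation}\label{eq_linear}
\av{D_{y,z}}\le C|z-y|\av{i_n}+O(\e^{-cn}),\qquad y,z\in Q(2n^{d+3}).
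\end{equation}
Hence $|\av{g_n}|\le n^C\av{i_n}+O(\e^{-cn})$, and there is nothing to prove when $\av{i_n}<\e^{-2\sqrt n}$.

So consider any sequence $n\to\infty$, with parameters $p_n\to p$ and measures $\nu_n$, along which $\av{i_n}\ge\e^{-2\sqrt n}$. Errors $O(\e^{-cn})$ are then $o(\av{i_n})$. We will show that $\av{g_n}/\av{i_n}$ converges to a limit that depends only on $p$ and $g$.\smallskip

\noindent\textit{Step 1: the two-point function.} Put
\[
\psi_n(w):=\frac{\av{D_{o,w}}}{\rho_2(w)\av{i_n}} .
\]
This function is even and vanishes at $o$. By \eqref{eq_linear}, $0\le\psi_n(w)\le C|w|$ for $|w|\le2n^{d+3}$. Pass to a subsequence along which $\psi_n\to\psi$ pointwise.

Let $m,y,z,X$ be as in Lemma~\ref{lem_renewal}(b). Integrating that lemma against $\omega$ and $\nu_n$, and using \eqref{eq_shift}, gives
\begin{equation}\label{eq_key}
\begin{split}
\frac1{\av{i_n}}\int\omega(t)\,\E_{\nu_n}[X^{(t)}D_{y,z}(\xi_t)]\dd t
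={}&\E\big[X\psi_n(Z-Y);\ \kappa\le2n,\ Y,Z\in Q(n^{d+3})\big]\\
&+O\Big(\frac1n\,\E[|X|\,|Z-Y|;\kappa<\infty]+\e^{-cn}\Big).
\end{split}
\end{equation}
Take $X=1$, $m=1$ and $(y,z)=(o,w)$. By Lemma~\ref{lem_renewal}(a) and Remark~\ref{rem_continuity}, we may pass to the limit and obtain $\rho_2(w)\psi(w)=\E[\psi(Z-Y);\kappa<\infty]$. This says that $\mathsf P\psi=\psi$.\smallskip

\noindent\textit{Step 2: general pair functionals.} With $\alpha_0:=0$, define the $\mathcal F_m$-measurable variables
\[
X_{m,y,z}:=\alpha_m(\zeta_{-m,0};y,z)-\alpha_{m-1}(\zeta_{-(m-1),0};y,z).
\]
They are bounded by $Cm^C$. By \eqref{eq_late} and the definition of a pair functional, $\sum_{y,z}\E|X_{m,y,z}|\le C\e^{-cm}$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq_dominated}
\sum_{y,z}\E\big[|X_{m,y,z}|\,|Z-Y|;\kappa<\infty\big]\le C\e^{-cm},
\end{equation}
where in each term $(\kappa,Y,Z)$ is defined from $(m,y,z)$.

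The sum $\sum_{m\le n}X^{(t)}_{m,y,z}$ equals $\alpha_n(\zeta_{t-n,t};y,z)$. By \eqref{eq_late} and Lemma~\ref{lem_couple}, this is $\alpha_n(\zeta_t;y,z)$ outside an event of probability $O(\e^{-cn})$. Now sum \eqref{eq_key} over $m\le n$ and $y,z$. There are at most $n^C$ terms, and \eqref{eq_dominated} allows dominated convergence. We obtain
\begin{equation}\label{eq_Phi}
\frac{\av{g_n}}{\av{i_n}}\longrightarrow\Phi_g(\psi):=\sum_{m\ge1}\sum_{y,z}\E\big[X_{m,y,z}\,\psi(Z-Y);\kappa<\infty\big].
\end{equation}

\noindent\textit{Step 3: identification of the limit.} Taking $g=i$ in \eqref{eq_Phi} gives $\Phi_i(\psi)=1$. By Lemma~\ref{lem_harmonic}, this determines $\psi=\psi_p$, whatever the sequence and subsequence. So the ratio converges along the whole sequence, to $\cc_p(g):=\Phi_g(\psi_p)$.

Sequences of the kind considered exist for every $p$: by Lemma~\ref{lem_lower}, we can take $\nu$ uniform on the two checkerboard configurations of types 1 and 2. Since the convergence holds along every sequence $p_n\to p$, a diagonal argument shows that $\cc_p(g)$ is continuous in $p$. The uniformity then follows by compactness.
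\end{proof}

\subsection{The selection coefficient}

Let $\zeta^o$ be $\zeta$ with the occupation of the origin flipped, and put $\nabla v_n(w):=v_n(\zeta^o,w)-v_n(\zeta,w)$. For a transition $e=(y,o)$ at the origin, define
\[
J_e(\xi):=\sum_{w\in\zeta\setminus\{o\}}\nabla v_n(w)\,(\chi(w)-\chi(y)).
\]
We define $J_e$ at other sites by translation. Write $\Delta_ef$ for the change in a function $f$ caused by $e$. Then $J_e$ is the change in the total reproductive value of the mutants, in the following sense:
\begin{equation}\label{eq_jump}
\sum_u\Delta_e(f_n\circ\tau_u)=J_e+O(\e^{-cn})\qquad\text{if $\xi$ is $n$-dense}.
\end{equation}
Indeed, for $e=(y,o)$ the left-hand side is $\sum_{w\in\zeta\setminus\{o\}}\nabla v_n(w)\chi(w)+\nabla v_n(o)\chi(y)$. Moreover, $\sum_w\nabla v_n(w)=O(\e^{-cn})$, by the first identity of Lemma~\ref{lem_conservation} applied to $\zeta$ and $\zeta^o$ at each $u\in Q(R)$.

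The contributions of the origin to the drift and to the quadratic variation are
\[
A^h_n:=\sum_{e\text{ at }o}\ \sum_z h(\zeta,e,z)\,\chi(z)\,J_e,\qquad B_n:=\sum_{e\text{ at }o}r_0(e)\,J_e^2 .
\]
For $y,w,w'\in\zeta$, writing $\tilde D_{y,w}:=D_{y,w}+D_{w,y}$, we have
\begin{equation}\label{eq_algebra}
\begin{split}
\chi(z)(\chi(w)-\chi(y))&=D_{z,y}-D_{z,w},\\
2(\chi(w)-\chi(y))(\chi(w')-\chi(y))&=\tilde D_{y,w}+\tilde D_{y,w'}-\tilde D_{w,w'} .
\end{split}
\end{equation}
So $A^h_n$ and $B_n$ are linear combinations of the $D_{y,z}$, with coefficients depending on $\zeta$. By \eqref{eq_vcauchy}, these coefficients change by $O(\e^{-cn})$ from $n$ to $n+1$ when $\zeta$ is $n$-dense in $Q(6R)$. By \eqref{eq_holes}, $A^h$ and $B$ are therefore pair functionals. We define
\begin{equation}\label{eq_theta}
\theta_p(h):=\frac{2\,\cc_p(A^h)}{\cc_p(B)} .
\end{equation}
By Proposition~\ref{prop_ratio} and the next lemma, this is linear in $h$, is continuous in $p$, and has the signs stated in Theorem~\ref{thm_kimura}.

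\begin{lemma}\label{lem_signs}
We have $\cc_p(B)>0$ and $\cc_p(A^{h^{\rm b}})>0>\cc_p(A^{h^{\rm d}})$.
\end{lemma}

\begin{proof}
Put
\[
\Gamma:=\sum_{w\ne o:\ \xi(w)=1}\big(v_n(\zeta\setminus\{o\},w)-v_n(\zeta\cup\{o\},w)\big)\ge0 .
\]
The birth of a mutant at $o$ has $J_e=\Gamma$, and the death of a mutant at $o$ has $J_e=-\Gamma$.

We claim that $\Gamma\ge c$ if $o$ has a neighbor $y$ of type~1. Let $\xi'_t\preceq\xi''_t$ start from $\xi$ with the origin set to $0$ and to $2$, respectively. Up to $o(1)$, $\Gamma$ is an average, over times $r$ close to $S$, of the expected number of sites $u$ with $\xi'_r(u)=1\ne\xi''_r(u)$. With probability at least $c$, during $[0,1]$ there is no death mark at $o$ or $y$, and exactly one arrow points to $o$, coming from $y$. Then $\xi'_1(o)=1$ and $\xi''_1(o)=2$. By \eqref{eq_primary}, every $u$ with $\mathsf a_{1,r}(u)=o$ is then counted, and \eqref{eq_transport} proves the claim.

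Fix a unit vector $\mathbf e$, and consider the pair functionals
\[
g^*:=\one\{o\notin\zeta\}(D_{\mathbf e,-\mathbf e}+D_{-\mathbf e,\mathbf e}),\qquad g^{**}:=D_{o,\mathbf e}+D_{o,-\mathbf e},
\]
which do not depend on $n$. The claim gives $A_n^{h^{\rm b}}\ge cg^*$, $-A_n^{h^{\rm d}}\ge cg^{**}$ and $B_n\ge cg^{**}$.

Since $\Phi_i(\psi_p)=1$, there is $w$ with $\psi_p(w)>0$. Suppose that $D_{o,w}(\xi)=1$. By prescribing the marks in a fixed box during one unit of time, we can remove the other nearby individuals and produce a translate of either pattern. So, for $g=g^*$ or $g^{**}$, we have $\sum_{|u|\le C}P_1(g\circ\tau_u)\ge cD_{o,w}$. By \eqref{eq_shift}, $\cc_p(g)\ge c\,\psi_p(w)>0$.
\end{proof}

\begin{remark}[Hamilton's rule]\label{rem_hamilton}
By \eqref{eq_algebra}, $A_n^h$ is a sum of terms $h(\zeta,e,z)\,\nabla v_n(w)\,(D_{z,y}-D_{z,w})$. The first factor is the effect of an actor $z$ on a transition of $y$. The second is the effect of that transition on the reproductive value of $w$. The third compares the actor's kinship with $w$ to its kinship with $y$. Thus $\theta_p(h)$ is an inclusive fitness effect, with kinship measured by $\psi_p$.
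\end{remark}

\section{Appearance of a mutant}\label{s_appearance}

\begin{proof}[Proof of Proposition~\ref{prop_appearance}]
As in \cite{GTV}, we realize the first stage as a contact process $(\zeta_t)$ whose births are marked independently with probability $\delta_Nb(x)$. Then $T$ is the time of the first marked birth. Let $n:=\lceil\log^2N\rceil$, and let $\pi_N$ be the law of $\zeta_{0,S}$ on the torus. By Lemma~\ref{lem_couple} and the speed bound, the restrictions of $\pi_N$ and $\mu_p$ to a box of radius $N/4$ are within $O(N^{-k})$ in total variation, for every $k$.

For $0\le f\le1$ and $t\le t_*$, the compensation formula gives
\[
\E[f(\mathscr A\setminus\{o\});T\le t]=\delta_Nb(x)\sum_u\int_0^t\E[(qf)(\tau_u\zeta_r);T>r]\dd r .
\]
For $r\ge S$, replace $\zeta_r$ by $\zeta_{r-S,r}$, using Lemma~\ref{lem_density}(a). Also replace $\{T>r\}$ by $\{T>r-S\}$, which is independent of $\zeta_{r-S,r}$. The indicators of these two events differ on a set of times of length at most $S$. Since $\delta_NN^dS=O(\sigma_N^4/N)$ by \eqref{eq_assumption}, we obtain
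\begin{equation}\label{eq_compensation}
\E[f(\mathscr A\setminus\{o\});T\le t]=\delta_NN^db(x)\,\pi_N(qf)\,\E[T\wedge t]+O(\sigma_N^4/N),
\end{equation}
uniformly in $f$ and $t$.

First take $f=1$. Since $\pi_N(q)\to\gamma\rho$, we get $\E[T\wedge t_*]\le C/\beta_N$. Hence $\P(T>t_*)\le CN^{-a-d}=O(\sigma_N^4/N)$, and \eqref{eq_compensation} gives $\beta_N\E[T\wedge t_*]\to1$. Writing $\E[T\wedge t]=\int_0^t\P(T>r)\dd r$ and applying Gronwall's lemma gives $\P(\beta_NT>s)\to\e^{-s}$.

Now take $t=t_*$ and general $f$. We find that the law of $\mathscr A\setminus\{o\}$ on $\{T\le t_*\}$ is within $O(\sigma_N^4/N)$ of $q\,\pi_N/\pi_N(q)$ in total variation. By \eqref{eq_holes}, under the latter measure $\eps$-regularity fails with probability at most
\[
C\sum_{u\in\Z^d}\e^{-c\log^2(|u|+1/\eps)}+O(N^{-a})=O(\sigma_N^4).
\]
Finally, by \eqref{eq_vapprox} we may replace $v_p(\mathscr A)$ on $\mathcal E$ by $v_{n'}(\mathscr A,o)$, where $n':=\lceil\log^3N\rceil$. The range and the size of this function are bounded by powers of $\log N$. So its expectation on $\mathcal E$ is $(\gamma\rho)^{-1}\int q\,v_{n'}(\zeta\cup\{o\},o)\dd\mu_p+o(1)$, which tends to $\hat v(x)$.
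\end{proof}

\section{Fixation of a mutant}\label{s_fixation}

In this section $(\xi_t)$ is the two-type process with parameters $(p,h)$, where $\|h\|\le\eps$. Its generator is $\mathcal L_h$, and $(P_t)$ remains the neutral semigroup. We fix $\eta\in(0,1)$, write $\theta:=\theta_p(h)=O(\eps)$, and set
\[
\ell:=\lceil\log^3(1/\eps)\rceil,\qquad n:=\ell^{d+2}.
\]
A quantity is \emph{negligible}, written $\negl$, if it is $O(\eps^k)$ for every $k$. For example, $\eps^{-C}\e^{-c\ell}$ and $\eps^{-C}\e^{-\sqrt n}$ are negligible. On the other hand, $n^C$ grows more slowly than any power of $1/\eps$.

\subsection{The corrected reproductive value of the mutants}

We treat two settings together. Each has a length $L$ and a weight $\varphi$.
\begin{itemize}
\item[(T)] The space is $\Z^d_N$ with $\eps^{-1/a}\le N\le\eps^{-13}$. We take $L:=N$ and $\varphi:=1$. A configuration is \emph{dense} if it is $n$-dense.
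\item[(W)] The space is $\Z^d$, or $\Z^d_N$ with $N>\eps^{-13}$. We take $L:=\lceil1/\eps\rceil^4$, and $\varphi(u):=\prod_j1/\cosh(u_j/L)$ on $Q(L^2)$, with $\varphi:=0$ elsewhere. A configuration is \emph{dense} if it is $n$-dense in $Q(2L^2)$.
\end{itemize}
For a local function $f$, put $f^\varphi:=\sum_u\varphi(u)\,f\circ\tau_u$, summing over the sites of the space. Define
\[
F:=f_n^\varphi,\qquad I:=i_n^\varphi,\qquad M:=\rho\sum_u\varphi(u),\qquad m_j:=\sum_u\varphi(u)\one\{\xi(u)=j\}.
\]
Let $\vartheta=O(\eps)$ be a parameter, with $\vartheta=0$ in setting (W). Define
\[
H(\xi):=\int_0^\infty\Big(\int_t^\infty\omega\Big)\,P_t\Big(A^h_n-\frac\vartheta2B_n\Big)\big(\xi\one_{Q(n^{d+3})}\big)\dd t,\qquad G=G_\vartheta:=F+H^\varphi .
\]
Finally, let $\Psi_\vartheta(s):=(1-\e^{-\vartheta s})/\vartheta$, with $\Psi_0(s):=s$. Note that $1/\Psi_\vartheta(M)=K_M(\vartheta)$.

\begin{proposition}\label{prop_generator}
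Uniformly over dense configurations, there is $V\ge n^{-C}I$ such that
\begin{equation}\label{eq_generator}
\e^{\vartheta G}\,\mathcal L_h\Psi_\vartheta(G)=\Big(\frac{\cc_p(B)}2(\theta-\vartheta)+o(\eps)\Big)V+\negl .
\end{equation}
Moreover, up to negligible errors,
\begin{gather}
|\Delta_eG|\le n^C,\qquad \sum_er_h(e)(\Delta_eG)^2\le n^CI,\qquad|G-F|\le\eps n^C\min(m_1,m_2),\label{eq_Gjumps}\\
cm_2\le G\le n^Cm_2,\qquad cm_1\le M-G\le n^Cm_1,\qquad\min(m_1,m_2)\le CLI.\label{eq_Gmass}
\end{gather}
\end{proposition}

\begin{proof}
In setting (W), regard $Q(2L^2)$ as a subset of $\Z^d$, fill its complement with type~1, and remove the cutoff from $\varphi$. All the quantities change negligibly. In setting (T), our local functions have range less than $N/2$, so they and the generator can be evaluated on the periodic extension. In both cases, $\xi$ is now $n$-dense, and $\varphi(u')\le\e^{1/L}\varphi(u)$ for $u\sim u'$. So
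\[
\nu:=\sum_u\varphi(u)\,\delta_{\tau_u\xi}\Big/\sum_u\varphi(u)
\]
is $n$-flat. Put $V:=\av{i_n}\sum_u\varphi(u)$. Lemma~\ref{lem_lower} gives $V\ge n^{-C}I$.\smallskip

\noindent\textit{Step 1: masses.} Let $\mix(u)$ be the indicator that $Q(u,3n^{d+3})$ contains both types. By \eqref{eq_color},
\begin{equation}\label{eq_mix}
\sum_u\varphi(u)\,\mix(u)\le n^C\min(I,m_1,m_2).
\end{equation}
The function $H$ is bounded by $\eps n^C$, and vanishes unless $Q(n^{d+3})$ contains both types. This gives the bound on $|G-F|$.

We have $F=(1+o(1))\sum_w\varphi(w)v_n(\zeta,w)\chi(w)$. By Lemma~\ref{lem_conservation}, $M-F$ is the corresponding sum over type~1, up to a negligible error. So \eqref{eq_vbounds} gives the bounds on $G$ and $M-G$.

The last bound in \eqref{eq_Gmass} is an isoperimetric inequality. The normalized weight is a product measure. Its marginal $\varpi$ satisfies $\varpi((-\infty,j])\,\varpi((j,\infty))\le CL\,\varpi(j)$. Two independent samples from $\varpi$ can fall on different sides of a set only if a boundary edge lies between them. So the variance of an indicator is at most $CL$ times the weight of the boundary. The Efron--Stein inequality extends this to the product measure. Apply it to the set of sites with color~2, and use \eqref{eq_color}.\smallskip

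\noindent\textit{Step 2: jumps.} Let $e$ be a transition at $u$. If $\mix(u)=0$, then each $\Delta_e(f_n\circ\tau_{u'})$ is negligible. Indeed, on a $3n$-dense configuration with a single type in $Q(R)$, the value of $f_n$ is $0$ or $\rho+\negl$, according to the type. Using \eqref{eq_jump}, we get
\begin{equation}\label{eq_DeltaF}
\begin{split}
&\Delta_eF=\varphi(u)\big(J_e+O(\eps^2)\,\mix(u)+\negl\big),\\
&|J_e|\le n^C\mix(u),\qquad|\Delta_eH^\varphi|\le\eps n^C\varphi(u)\,\mix(u).
\end{split}
\end{equation}
The term $O(\eps^2)$ is absent in (T). In (W) it accounts for the variation of $\varphi$, which contributes $O(n^C/L)$. Together with \eqref{eq_mix}, this proves the rest of \eqref{eq_Gjumps}.\smallskip

\noindent\textit{Step 3: the neutral drift.} The functions $f_n$ and $H$ are time integrals of the semigroup, evaluated at truncated configurations. By the speed bound, the truncations have a negligible effect on these functions and on their images under $\mathcal L_0$. The backward equation therefore gives
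\begin{align}
\mathcal L_0F&=\sum_{|u-w|\le R}\varphi(u)\,\mathsf k'_S(u,w)\,\chi(w)+\negl,\label{eq_L0F}\\
\mathcal L_0H^\varphi&=\Big\langle A^h_n-\frac\vartheta2B_n\Big\rangle\sum_u\varphi(u)-\Big(A^h_n-\frac\vartheta2B_n\Big)^\varphi+\negl.\label{eq_L0H}
\end{align}
In (T), the right-hand side of \eqref{eq_L0F} is negligible, by periodicity and the third identity of Lemma~\ref{lem_conservation}. In (W), expand
\[
\varphi(u)=\varphi(w)+\nabla\varphi(w)\cdot(u-w)+O(R^2L^{-2})\,\varphi(w).
\]
The third and fourth identities give $|\mathcal L_0F|\le n^CL^{-2}m_2+\negl$. By the second identity, we may replace $\chi(w)$ by $-\one\{\xi(w)=1\}$ in \eqref{eq_L0F}, so the same bound holds with $m_1$. By \eqref{eq_Gmass}, in both settings
\begin{equation}\label{eq_L0Fsmall}
|\mathcal L_0F|\le\eps^2I+\negl .
\end{equation}

\noindent\textit{Step 4: conclusion.} The left-hand side of \eqref{eq_generator} equals $\sum_er_h(e)\Psi_\vartheta(\Delta_eG)$. Expand $\Psi_\vartheta$ to second order. By \eqref{eq_mix} and \eqref{eq_DeltaF}, the result is
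\[
\mathcal L_0F+\mathcal L_0H^\varphi+(A_n^h)^\varphi-\frac\vartheta2B_n^\varphi+O(\eps^2n^CI)+\negl .
\]
Here we used that $\varphi=1$ whenever $\vartheta\ne0$. Insert \eqref{eq_L0H} and \eqref{eq_L0Fsmall}. Apply Proposition~\ref{prop_ratio} to $B$, and to $A^h$ for $h$ in a basis of $\mathcal H$. Since $\eps^2n^CI=o(\eps)V$, we obtain $\big(\cc_p(A^h)-\frac\vartheta2\cc_p(B)+o(\eps)\big)V+\negl$. By \eqref{eq_theta}, this is \eqref{eq_generator}.
\end{proof}

The next lemma describes a selective sweep. It uses $G=G_0$, and we abbreviate $G(t):=G(\xi_t)$ and $I(t):=I(\xi_t)$.

\begin{lemma}\label{lem_sweep}
Assume that $\theta\ge\eta\eps$. There is $\Lambda=n^C/\eps$ such that, outside an event of negligible probability, the following statements hold for all $s\le t\le\eps^{-20}$ such that the configuration is dense during $[0,t]$.
\begin{itemize}
\item[(a)] We have $G(t)\ge G(s)+\Lambda^{-1}\int_s^tI(r)\dd r-\Lambda$.
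\item[(b)] If $G(s)\ge8\Lambda$ and $t\ge s':=s+n^CL\Lambda$, then $M-G(t)\le9\Lambda$ and $\int_{s'}^tI(r)\dd r\le10\Lambda^2$.
\end{itemize}
If $\theta\le-\eta\eps$, the same statements hold with $G$ and $M-G$ exchanged.
\end{lemma}

\begin{proof}
(a) By Proposition~\ref{prop_generator}, $\mathcal L_hG\ge2\eps n^{-C}I-\negl$ on dense configurations. Let $\varsigma:=\eps n^{-C'}$, with $C'$ large. By \eqref{eq_Gjumps},
\[
\e^{\varsigma G}\mathcal L_h\e^{-\varsigma G}\le-\varsigma\,\mathcal L_hG+\varsigma^2\sum_er_h(e)(\Delta_eG)^2\le-\varsigma(\eps n^{-C}I-\eps^{20}).
\]
So $\exp\{-\varsigma[G(t)-\int_0^t(\eps n^{-C}I(r)-\eps^{20})\dd r]\}$, stopped when density is lost, is a supermartingale. Take $\Lambda\ge1+n/\varsigma$. By the maximal inequality, for a given stopping time $s$, the inequality in (a) holds for all $t$ with probability at least $1-\e^{-n}$. It suffices to check it when $s$ is $0$ or a jump time of $G$. Outside a negligible event there are at most $\eps^{-C}$ of these, and (a) follows.

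(b) By \eqref{eq_Gmass}, we have $-1\le G\le M+1$ and $\min(G,M-G)\le n^{C_1}LI+1$ for a constant $C_1$. Suppose that $g:=\min(G(s),M-G(s))\ge8\Lambda$, and let $s_1:=s+4n^{C_1}L\Lambda$. We claim that $G(s_1)>G(s)+g/2$.

Otherwise, (a) shows that $G$ stays between $G(s)-\Lambda$ and $G(s)+g/2+\Lambda$ during $[s,s_1]$. Then $\min(G,M-G)\ge3g/8$ on this interval, so $I\ge g/(4n^{C_1}L)$. But now (a) gives $G(s_1)\ge G(s)+g-\Lambda$, a contradiction.

After $O(\log M)$ applications of the claim, we reach a time at which $M-G<8\Lambda$. Applying (a) from that time proves (b). The proof for $\theta\le-\eta\eps$ is the same.
\end{proof}

\subsection{Competition in tori of polynomial size}

\begin{proposition}\label{prop_small}
In setting (T), let $\zeta\ni o$ be $\ell$-dense, and start with type~2 at $o$ and type~1 on $\zeta\setminus\{o\}$. Write $v:=v_n(\zeta,o)$. For small $\eps$:
\begin{itemize}
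\item[(a)] if $|\theta|\ge\eta\eps$, then outside a negligible event one type disappears by time $n^CN\eps^{-2}$;
\item[(b)] if $M>2/(\eta\eps)$, then $\P(\text{fixation, or type~2 is present at time }\eps^{-3})\le v(\theta^++3\eta\eps)$;
\item[(c)] in all cases, $|\P(\text{fixation})-vK_M(\theta)|\le4\eta\eps v$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem_density}(c), applied with $\ell$ in place of $n$, the configuration is dense until time $\eps^{-20}$ outside a negligible event. Let $\tau$ be the first time at which one type is absent or density is lost. Before $\tau$ we have $I\ge1$, by \eqref{eq_color}.

(a) Suppose that $\theta\ge\eta\eps$; the other case is symmetric. If $\tau>10\Lambda^2$, then $G_0(\xi_{10\Lambda^2})\ge8\Lambda$, by Lemma~\ref{lem_sweep}(a). Part (b) of that lemma then gives $\tau\le21\Lambda^2+n^CN\Lambda$.\smallskip

For the other parts, put $\vartheta_\pm:=\theta\pm\eta\eps$ and $W_\pm:=\Psi_{\vartheta_\pm}(G_{\vartheta_\pm})$. Since $V\ge n^{-C}$ before $\tau$, the first term in \eqref{eq_generator} dominates the negligible one. So, up to time $\tau$,
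\[
W_+(\xi_t)\text{ is a supermartingale}\quad\text{and}\quad W_-(\xi_t)\text{ is a submartingale}.
\]
Initially $F=v$ and $m_2=1$, so $W_\pm(\xi_0)=v(1+O(\eps n^C))$.

Let $M_0:=1/(\eta\eps)$. We first bound the time spent at levels of order $M_0$. While $t<\tau$ and $F\le4M_0$, the process $W_-$ is $O(1/\eps)$, and by \eqref{eq_generator} its drift is at least $\eps n^{-C}$. So, from any starting configuration, this situation ends after an expected time at most $n^C\eps^{-2}$. By the Markov property,
\begin{equation}\label{eq_exit}
\P\big(\tau>\eps^{-3},\ F\le4M_0\text{ throughout }[0,\eps^{-3}]\big)=\negl .
\end{equation}

(b) Stop at $\tau\wedge\eps^{-3}$, or earlier if $G_{\vartheta_+}\ge M_0$. By \eqref{eq_Gjumps} and \eqref{eq_Gmass}, $G_{\vartheta_+}=(1+o(1))F+\negl$ on dense configurations. So, by \eqref{eq_exit} and $M>2M_0$, outside a negligible event we stop either with type~2 lost or with $G_{\vartheta_+}\ge M_0$. In all cases $W_+\ge-n^C$ at the stopping time, and $W_+=0$ if type~2 is absent. By optional stopping, the probability in (b) is at most
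\[
v(1+o(1))K_{M_0}(\vartheta_+)+\negl .
\]
Now use \eqref{eq_K}.

(c) If $|\theta|<\eta\eps$ and $M>2M_0$, the claim follows from (b) and \eqref{eq_K}. Otherwise, by (a) or by \eqref{eq_exit}, outside a negligible event we have $\tau<\eps^{-20}$ and $\xi_\tau$ is dense. Then $G_{\vartheta_\pm}(\xi_\tau)$ is $M+\negl$ in case of fixation, and $0$ otherwise. On the exceptional event, its value at time $\tau\wedge\eps^{-20}$ belongs to $[-n^C,M+n^C]$. For $|s|\le n^C$,
\[
\frac{\Psi_\vartheta(M+s)}{\Psi_\vartheta(M)}=1+K_M(-\vartheta)\Psi_\vartheta(s)=1+O\big((\eps+1/M)|s|\big).
\]
It follows that $\E[W_\pm(\xi_{\tau\wedge\eps^{-20}})]\,K_M(\vartheta_\pm)=\P(\text{fixation})+\negl$. Optional stopping gives
\[
v(1-\eps n^C)K_M(\vartheta_-)-\negl\le\P(\text{fixation})\le v(1+\eps n^C)K_M(\vartheta_+)+\negl .
\]
Since $K_M$ is $1$-Lipschitz and $n^CK_M(\vartheta_\pm)\to0$, this proves (c).
\end{proof}

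\subsection{Competition in large tori and in $\Z^d$}

In this subsection we are in setting (W). A box is \emph{clear} if it contains no individual of type~1. Define the scales
\[
L_0:=L,\qquad L_{k+1}:=L_k^2,\qquad t_k:=2^kL_kL^{1/2}.
\]
They satisfy $t_{k+1}=2L_kt_k$ and $t_k\le L_k^{3/2}$.

\begin{lemma}[Appearance of clear boxes]\label{lem_clear}
Assume that $\theta\ge\eta\eps$ and that $\xi_0$ is $\ell$-dense in $Q(L^3)$. Outside a negligible event, if type~2 is present in $Q(L)$ throughout $[0,\eps^{-3}]$, then $Q(2L)$ is clear at time $t_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_density}(c), we may assume that the configuration is dense until time $t_0$. We have $\varphi\ge c$ on $Q(3L)$. So $I\ge c$ whenever this box contains both types.

If $Q(L)$ is clear at some time in $[0,\eps^{-3}]$, then $G\ge c(L/n)^d\ge8\Lambda$ at that time. Otherwise $I\ge c$ throughout this interval, and Lemma~\ref{lem_sweep}(a) gives $G(\eps^{-3})\ge8\Lambda$. Since $\eps^{-3}+n^CL\Lambda\le t_0/2$, Lemma~\ref{lem_sweep}(b) applies on $[t_0/2,t_0]$.

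As $10\Lambda^2=o(\eps^{-3})$, there is a time in $[t_0-\eps^{-3},t_0]$ at which $Q(3L)$ contains only one type. This is type~2, because $m_1\le C\Lambda$ at that time. By the speed bound, outside a negligible event no ancestral line ending in $Q(2L)$ at time $t_0$ has left $Q(3L)$ during the last $\eps^{-3}$ units of time. So $Q(2L)$ is clear at time $t_0$.
\end{proof}

Call a configuration \emph{$k$-good} if $Q(L_k)$ is clear and the configuration is $\lceil\log^2L_k\rceil$-dense in $Q(L_k^3)$. A \emph{$k$-failure} occurs if $Q(2L_k)$ is not clear at time $t_k$. For $k\ge1$, it also occurs if $Q(L_k/2)$ is not clear at some time in $[0,t_k]$. Let $\mathsf f_k$ be the supremum of the probability of a $k$-failure over $k$-good initial configurations. On the torus we only consider $k$ with $L_k\le N$.

\begin{lemma}[Propagation of clear boxes]\label{lem_scales}
Assume that $\theta\ge\eta\eps$, and fix $\beta>6d+3$. For small $\eps$, we have $\mathsf f_k\le L_k^{-\beta}$ for all $k$.
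\end{lemma}

\begin{proof}
Start from a $0$-good configuration. By the speed bound and Lemma~\ref{lem_density}(c), $Q(L/2)$ stays clear and non-empty until time $\eps^{-3}$, outside a negligible event. So Lemma~\ref{lem_clear} gives the case $k=0$.

Now start from a $(k+1)$-good configuration. Divide $[0,t_{k+1}]$ into $2L_k$ steps of length $t_k$. Call a step \emph{defective} if, for some $u\in Q(3L_{k+1})$, the configuration seen from $u$ is $k$-good at the start of the step and a $k$-failure centered at $u$ occurs during the step. By the Markov property,
\[
\P(\text{at least three steps are defective})\le\big(2L_k(7L_{k+1})^d\,\mathsf f_k\big)^3\le\tfrac12L_{k+1}^{-\beta}.
\]
By Lemma~\ref{lem_density}(b) and the speed bound, the following two statements hold outside an event of probability at most $L_{k+1}^C\e^{-c\log^2L_k}\le\frac12L_{k+1}^{-\beta}$.
\begin{itemize}
\item At the start of every step except the first, the configuration is $\lceil\log^2L_k\rceil$-dense in $Q(L_k^4)$.
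\item During a step, every individual in $Q(3L_{k+1})$ is within distance $C_0t_k$ of its ancestor at the start of the step.
\end{itemize}

Suppose that these statements hold and that at most two steps are defective. We follow a clear box centered at $o$, with initial radius $L_{k+1}$. In the first step and in each defective step, we decrease its radius by $\lceil C_0t_k\rceil$, and the smaller box is clear throughout the step. In every other step, each sub-box of radius $L_k$ doubles, so we may increase the radius by $L_k$. The radius never exceeds $3L_{k+1}$. Since $t_k\le L_k^{3/2}$, the final radius is at least
\[
3L_{k+1}-3(L_k+\lceil C_0t_k\rceil)\ge2L_{k+1}.
\]
At all intermediate times, the box of radius $L_{k+1}-4\lceil C_0t_k\rceil\ge L_{k+1}/2$ is clear. So there is no $(k+1)$-failure.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm_kimura} and~\ref{thm_haldane}}

Let $\zeta\ni o$ be $\eps$-regular. By \eqref{eq_vapprox}, $v:=v_n(\zeta,o)$ equals $v_p(\zeta)+\negl$. As $\eta$ is arbitrary, it suffices to prove the estimates on probabilities with an error $O(\eta\eps v)$.

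If $N\le\eps^{-13}$, then $\zeta$ is $\ell$-dense and $n\le(\log N)^C$. In this case Theorem~\ref{thm_kimura} is Proposition~\ref{prop_small}. For the rest of the proof we are in setting (W). On the torus we then have $K_{\rho N^d}(\theta)=\theta^++o(\eps)$.\smallskip

\noindent\textit{The initial phase.} Let $\mathcal A$ be the event that type~2 is present at time $\eps^{-3}$. Outside a negligible event, up to this time the configuration is dense and type~2 stays in $Q(L)$. In particular, type~1 is present in $Q(2L)$ during this period.

Let $N':=\lceil\eps^{-5}\rceil$. Restrict the initial configuration to a cube of side $N'$ centered at $o$, and regard it as a configuration on $\Z^d_{N'}$. It is $\ell$-dense, and has the same value of $v$. By the speed bound, the two processes can be coupled so that, outside a negligible event, their mutant populations agree until time $\eps^{-3}$ and there is no fixation by then. Parts (b) and (c) of Proposition~\ref{prop_small} give
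\begin{equation}\label{eq_A}
|\P(\mathcal A)-v\theta^+|\le4\eta\eps v+\negl .
\end{equation}
Up to negligible events, fixation and survival are contained in $\mathcal A$. This proves all the upper bounds, and the lower bounds are trivial if $\theta<\eta\eps$.

Suppose that $\theta\le-\eta\eps$. On $\mathcal A$ we have $I\ge c$ throughout $[0,\eps^{-3}]$. Lemma~\ref{lem_sweep}(a) would then give $G(\eps^{-3})\le n^C+\Lambda-c\eps^{-3}/\Lambda<-1$, which is impossible. So $\P(\mathcal A)$ is negligible. Since $\eps^{-3}\le N$, this proves Theorem~\ref{thm_kimura}(b) in this case.\smallskip

\noindent\textit{The sweep.} Suppose that $\theta\ge\eta\eps$. By Lemma~\ref{lem_clear}, on $\mathcal A$ the box $Q(L_0)$ is clear at time $t_0$, outside a negligible event. For $k=0,1,\dots$ in turn, perform $L_k$ steps of length $t_k$. We aim to increase the radius of the clear box by $L_k$ in each step, and so to pass from radius $L_k$ to radius at least $L_{k+1}$. On the torus, we stop as soon as the radius reaches $N$.

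The steps of level $k$ start at times between $L_k$ and $2L_kt_k$. By regularity, $\zeta$ is $C\log^2L_k$-dense in $Q(L_k^4)$. So, by Lemma~\ref{lem_density}(b), the configuration is $\lceil\log^2L_k\rceil$-dense in $Q(2L_k^3)$ at all these times, with probability at least $1-L_k^{-\beta}$. By Lemma~\ref{lem_scales}, the probability that this density condition fails, or that some step does not achieve its aim, is at most
\[
\sum_{k\ge0}\big(1+L_k(3L_{k+1})^d\big)L_k^{-\beta}.
\]
This is negligible, because $\beta$ is arbitrary.

Suppose that all steps succeed. On $\Z^d$, the box $Q(L_k/2)$ is clear throughout level $k$, for $k\ge1$. At the start of each level, $Q(L_k)$ is clear and non-empty. So takeover occurs. On the torus, fixation occurs. If $k$ is the last level used, then $L_k\le N$ and $2^k\le\log N$, so the total time is at most
\[
2t_k+\lceil N/L_k\rceil\,t_k\le C\,2^kNL^{1/2}\le C\eps^{-2}N\log N .
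\]
Together with \eqref{eq_A}, this proves the lower bounds and the remaining case of Theorem~\ref{thm_kimura}(b). \qed

\section{Appendix}

\subsection{Proofs of results for the classical contact process}\label{ss_app_classical}

\begin{proof}[Proof of Lemma~\ref{lem_couple}]
Let $r:=Cn$, with $C$ so large that \eqref{eq_reach} applies at time $r$ to all distances up to $3n$. For large $n$ we have $r\le t/2$. The set $A:=\{w:(w,r)\rightsquigarrow(u,t)\}$ is independent of the marks before time $r$. If it is empty, then $\zeta_t(u)=\bar\zeta_t(u)=0$.

The set $A$ is the state of the dual process at time $t-r$. From a state with $j$ points, this process dies within one unit of time with probability at least $\e^{-Cj}$. So \eqref{eq_late} gives, for small $c'$,
\[
\P(0<\#A\le c't)\le\e^{Cc't}\cdot C\e^{-ct/2}\le C\e^{-ct/4}.
\]

If $\#A>c't$, then $A$ meets $\bar\zeta_r$ with probability $1-O(\e^{-ct})$, by \eqref{eq_holes}. Moreover, $A$ contains at least $ct/n^d\ge cn/2$ points whose boxes of radius $C_0r$ are disjoint. Each of them is within distance $3n$ of $\zeta_0$. By \eqref{eq_reach} and the speed bound, each is reached at time $r$ from $\zeta_0$, by a path inside its own box, with probability at least $c$. These events are independent. So $A$ meets $\zeta_r$ with probability $1-O(\e^{-cn})$. When $A$ meets both sets, $\zeta_t(u)=\bar\zeta_t(u)=1$.
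\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_density}]
Recall that $R=nS$. Suppose that $\zeta_{jS}$ is $n$-dense in $Q(w,R)$. By the speed bound, to study $w$ during $[jS,(j+2)S]$ we may regard this box as a subset of $\Z^d$ and fill its complement. Lemma~\ref{lem_couple}, applied to the resulting configuration and to full occupancy, gives
\[
\P\big(\zeta_t(w)\ne\zeta_{t-S,t}(w)\mid\zeta_{jS}\big)\le C\e^{-cn},\qquad t\in[(j+1)S,(j+2)S].
\]
By \eqref{eq_holes} and the speed bound, $\zeta_{t-S,t}$ misses a given box of radius $r\le n$ with probability at most $\e^{-cr}+C\e^{-cn}$.

By induction and union bounds, the following holds outside an event of probability $(t')^C\e^{-cn}$: for all $j\le t'/S$, the set $\zeta_{jS}$ is $n$-dense in $Q(u,4nt'-jR)$. This box contains $Q(u,3R)$, so (a) and (b) follow from the two estimates above.

For (c), note that $Q(u,R/2)$ then contains at least $n$ individuals at each time $jS$. By \eqref{eq_holes} and the speed bound, with probability $1-O(\e^{-cn})$ one of them starts an infection path that lasts until time $(j+1)S$ and stays in $Q(u,R)$.
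\end{proof}

\subsection{Proof of Lemma~\ref{lem_harmonic}}\label{ss_app_harmonic}

We first record two properties of $\mathsf P$.

\emph{Every $w\ne o$ is transient.} Let $w'$ be a neighbor of $w$ on a shortest lattice path to $o$. With positive probability, the only marks affecting $o,w,w'$ during $[-1,0]$ are a death at $w$ followed by an arrow from $w'$ to $w$, and $o,w'\in\bar\zeta_{-1}$. So $\mathsf P(w,w')>0$. Hence the chain $(W_j)$ with kernel $\mathsf P$ can reach $o$ from every state. Almost surely, it is either absorbed or tends to infinity.

\emph{Far from $o$, the chain is close to a random walk.} Run the renewal procedure with two independent graphical constructions, one for each line, both started at $o$. Let $\mathsf q$ be the resulting law of $Z-Y$ given $\kappa<\infty$. It is symmetric, has exponential tails, and charges $o$ and all unit vectors.

Consider either version of the procedure, started from $(o,w)$. By \eqref{eq_late} and the proof of Lemma~\ref{lem_renewal}(a), outside an event of probability $C\e^{-c|w|}$ its outcome is unchanged if $\bar\zeta$ is replaced by the process started from full occupancy at time $-c'|w|$, and attempts are only allowed up to time $c'|w|/2$. For small $c'$, the speed bound shows that, up to a similar error, the two lines then use only the marks in the disjoint boxes $Q(o,|w|/3)$ and $Q(w,|w|/3)$. So $\mathsf P(w,w+\cdot)$ and $\mathsf q$ are within $C\e^{-c|w|}$ in total variation. Both have uniform exponential tails, whence
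\begin{equation}\label{eq_close}
\sum_z(1+|z|)\,\big|\mathsf P(w,w+z)-\mathsf q(z)\big|\le C\e^{-c|w|}.
\end{equation}

Let $\mathfrak a$ be the potential kernel of $\mathsf q$ if $d\le2$, and minus its Green function if $d\ge3$. We use the following classical facts \cite{Sp}, \cite[Chapter 4]{LL}. We have $\mathsf q*\mathfrak a-\mathfrak a=\one_{\{o\}}$, and $\mathfrak a$ has bounded increments. As $|w|\to\infty$, $\mathfrak a(w)$ tends to $0$ if $d\ge3$, and to $+\infty$ if $d\le2$. For fixed $z$, the difference $\mathfrak a(w+z)-\mathfrak a(w)$ tends to $0$ if $d=2$. If $d=1$, it tends to $\pm z/\mathrm{Var}(\mathsf q)$ as $w\to\pm\infty$.

Let $\psi$ belong to the space in the lemma. The function $f:=\mathsf q*\psi-\psi=\mathsf q*\psi-\mathsf P\psi$ is even, and it decays exponentially by \eqref{eq_close}. So $\psi-\mathfrak a*f$ is an even $\mathsf q$-harmonic function of at most linear growth. Its Fourier transform is a distribution supported at $0$, so it is a polynomial. Being even and of at most linear growth, it is constant. Thus
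\[
\psi=\mathfrak a*f+\text{constant}.
\]

If $d\ge3$, or if $d\le2$ and $\sum f=0$, the facts above show that $\mathfrak a*f$ vanishes at infinity. For $d=1$ this uses that $f$ is even. Then $\psi$ has a finite limit $\psi(\infty)$. Since $\psi(W_j)$ is a bounded martingale,
\begin{equation}\label{eq_escape}
\psi(w)=\psi(\infty)\,\P_w(\text{the chain is never absorbed}).
\end{equation}
This proves the lemma, unless $d\le2$ and the space contains a function $\psi_1$ whose associated $f_1$ has sum one.

In that case $\psi_1-\mathfrak a$ is bounded, so $\psi_1$ tends to $+\infty$. The martingale $\psi_1(W_j)$ is bounded below, and so it converges. Hence the chain cannot tend to infinity, and is absorbed almost surely. For any $\psi$ in the space, \eqref{eq_escape} applied to $\psi-(\sum f)\psi_1$ now shows that $\psi=(\sum f)\psi_1$. \qed

\end{document}
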